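\documentclass[aps,prb,onecolumn,showpacs]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Stable fixed points of a point contact between $\nu=2/3$ quantum Hall edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The stable fixed points of a point contact in the $\nu=2/3$ state are determined for tunneling of any strength and form, including spin flips, Zeeman splitting and impurities at the contact. We assume that a fixed point is a unitary conformal boundary condition, but not that it is Gaussian. Every stable fixed point is the pinched-off one up to a marginal rotation, and it can conduct only at isolated couplings where a free fermion decouples from the edge. Elsewhere the hierarchy state has $G(T)\propto T^{2\cosh\delta-2}$, with $\delta$ a periodic function of the charge-spin coupling. The classification holds for contacts between any two-mode states with $|\det K|\ge3$ and no null vector. It follows from an exact inequality for the leading scaling dimension and from the geometry of numbers.
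\end{abstract}

\pacs{72.10.-d, 73.43.Jn, 11.25.Hf}
\maketitle

A point contact (PC) between fractional quantum Hall edges is a quantum impurity in a chiral Tomonaga-Luttinger liquid \cite{Wen}. For a single edge mode its behavior is well understood. The contact pinches off as the temperature is lowered \cite{KF}, and the whole crossover is known exactly \cite{FLS}. With two modes, expansions about the open and the closed contact do not decide the outcome, because other fixed points lie between them. Some of these are not Gaussian \cite{YK,AOS}, and the conformal boundary conditions of two or more bosons have not been classified.

The $\nu=2/3$ state is a basic example. Its two candidate theories have charge vector $c=(1,1)$ and
\begin{equation}
K=\begin{pmatrix}1&2\\2&1\end{pmatrix}
\qquad\mbox{or}\qquad
K=\begin{pmatrix}3&0\\0&3\end{pmatrix}.
\label{K}
\end{equation}
The first is the standard hierarchy state. It has counter-propagating modes and describes both the spin-singlet and the spin-polarized liquid. The second consists of two $\nu=1/3$ Laughlin liquids. Imura and Nagaosa \cite{IN} obtained the exponents of $G(T)$ for both, from a dilute instanton gas approximation (DIGA) and from an electron tunneling (ET) model. The two methods disagree once spin flips are allowed (Table I). Particular sets of amplitudes can be treated exactly, such as the spin-isotropic barrier \cite{LSS} and the crossover from $e^2/2h$ to zero \cite{PLG}, and a plateau at $e^2/2h$ has been observed \cite{Nakamura}. These results do not say which fixed points are stable when all processes are present.

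General constraints come from boundary conformal field theory. The boundary states of one boson are known \cite{GR}. The bootstrap bounds the boundary entropy of stable boundary conditions \cite{CMW}, and boundary-changing operators have been used to bound boundary spectra \cite{Furuta}. Closest to our inequality is a numerical result of Ref.~\cite{MR} at central charge one: at a stable boundary, a bulk operator of dimension at most $1/2$ must have a nonzero one-point function.

Here we find all stable fixed points of the PC. We obtain
(i) an inequality between the conductance, the amplitude of Friedel oscillations and the leading scaling dimension at any fixed point,
(ii) the classification of stable fixed points for two-mode edges with arbitrary intermode interaction, and
(iii) the resulting low-temperature law at $\nu=2/3$.
Throughout we make the usual assumption that the low-energy limit of the PC is a unitary, charge-conserving conformal boundary condition $B$, with the standard correspondence between boundary operators and states \cite{Cardy}. Nothing else is assumed about the contact. It may contain, for example, a quantum dot or quantum spins.

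The PC joins a left and a right Hall bar. The two edges of a bar are described by
\begin{equation}
{\cal L}=\frac{1}{4\pi}\left(\pm iK_{\alpha\beta}\,\partial_\tau\phi^\alpha\partial_x\phi^\beta
+V_{\alpha\beta}\,\partial_x\phi^\alpha\partial_x\phi^\beta\right),
\end{equation}
with opposite signs and the same positive matrix $V$. The left and right bars may have different $K$ and $V$. Passing to normal modes, we write $K=\Lambda^T s\Lambda$ and $V=\Lambda^Tv\Lambda$, where $s$ and $v$ are diagonal and $s$ has entries $\pm1$. Define
\begin{equation}
\Gamma=\Lambda^T\Lambda,\qquad \|m\|^2=m^T\Gamma m,\qquad D=\det\Gamma=|\det K|.
\end{equation}
For $m\in\mathbb Z^2$ the operator $\exp(im^TK\phi)$ changes the two electron numbers of the bar by $m$. It has charge $c\cdot m$ and dimension $\|m\|^2/2$. One has $\|m\|^2\ge|m^TKm|$, with equality exactly when the operator is chiral. In an electron system $c$ is primitive and $m^TKm\equiv c\cdot m$ (mod 2).

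We treat all states with $D\ge3$ and no null vector \cite{Haldane}, meaning $m^TKm\neq0$ for $m\ne0$. They include both theories (\ref{K}), the states at $\nu=2/5$, $2/7$, $4/5$ and $4/3$, and the 331 and 113 states. For nonzero $m$ they satisfy
\begin{equation}
\|m\|^2\ge1,\qquad\mbox{and}\qquad \|m\|^2\ge2\quad\mbox{if }c\cdot m=0.
\label{norms}
\end{equation}

We rescale all velocities to one and fold both bars onto $x>0$. Let $N$ be the vector of the four electron numbers. A charge $Q=l\cdot N$, $l\in\mathbb R^4$, has an incoming density $J(t+x)/2\pi$ and an outgoing density $\bar J(t-x)/2\pi$. Both have the level
\begin{equation}
k=l^T(\Gamma_L^{-1}\oplus\Gamma_R^{-1})\,l,\qquad
[J(u),J(u')]=2\pi ik\,\delta'(u-u').
\label{comm}
\end{equation}
At the boundary, in imaginary time, $\langle J(\tau)J(0)\rangle=k/\tau^2$ and $\langle J(\tau)\bar J(0)\rangle=kr/\tau^2$ with $|r|\le1$. The Kubo conductance for $Q$, in units of the conductance quantum, is \cite{Rahmani}
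\begin{equation}
G=k(1-r).
\end{equation}
It vanishes exactly when $J=\bar J$ at the boundary. We then call $Q$ conserved, and we denote the space of such $l$ by $C$. It contains the total charge $(c_L,c_R)$.

From now on $h$ is the lowest dimension of a boundary operator, other than the identity, that is neutral under $C$. Since $J$ is such an operator, $h\le1$. If $h<1$, there is a relevant perturbation that respects every conserved charge. A stable fixed point therefore has $h=1$.

\vspace{0.3cm}
\noindent{\it Twisted strips}---
Consider the strip $0<x<\pi$ with conformal boundary conditions at its ends. With the Casimir energy subtracted, the eigenvalues of its Hamiltonian $H$ are the dimensions of the operators that change one boundary condition into the other. They are nonnegative \cite{Cardy}.

On the strip, the commutator (\ref{comm}) of the left-moving current holds for all $|u-u'|<2\pi$, whatever the boundary conditions. Indeed, if $0<u'-u<2\pi$, we may evaluate $J(u)$ near $x=0$ and $J(u')$ near $x=\pi$, and these two points are spacelike separated.

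For a smooth real function $a(u)$ supported in an open interval of length $2\pi$, define
\begin{equation}
H[a]=H+\int aJ\,du+\pi k\int a^2du,\qquad \alpha=\int a\,du.
\label{Ha}
\end{equation}
If $F$ is supported in the same interval and $W=\exp(i\int FJ\,du)$, then Eq.~(\ref{comm}) and $i[H,J]=\partial_uJ$ give
\begin{equation}
W^\dagger H[a]W=H[a-F'].
\end{equation}
Hence, for a given interval, $H[a]$ depends only on $\alpha$ up to unitary equivalence. We take an interval containing $(0,\pi)$ and move the support of $a$ into $(0,\pi)$. Then Eq.~(\ref{Ha}) is the shift $J\to J+2\pi ka$ on a time slice. This shift is produced by a position-dependent $U(1)$ rotation of the left movers, whose angle goes from $0$ at one end to $2\pi\alpha$ at the other.

Thus $H[a]$ is equivalent to the Hamiltonian of the strip in which one boundary condition has been rotated by $2\pi\alpha$ with the incoming part of $Q$. This rotation is a symmetry of the bulk, so the new boundary condition is again conformal. In particular $H[a]\ge0$. The construction is a boundary version of the twist of Refs.~\cite{LSM,YOA}. The factor of two gained by spreading $a$ over a length $2\pi$ instead of $\pi$ is what makes the bound below sharp.

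\vspace{0.3cm}
\noindent{\it Bound on the leading dimension}---
Let $Q$ be orthogonal to $C$ and differ from an integer-valued charge by a conserved one. Then $e^{2\pi iQ}$ leaves $B$ invariant. We show that if $G>0$,
\begin{equation}
h\;\le\;\frac{G}{1-|S|^2}\;\le\;2k,
\label{bound}
\end{equation}
where $S$, defined below, is the normalized amplitude of the Friedel oscillation associated with $Q$.

A conformal boundary state contains only states of zero conformal spin. Correlation functions of $J$ alone, or of $\bar J$ alone, are therefore those of a free chiral boson. Let $\chi=e^{i\theta}$, with $J=i\partial\theta$, be the vertex operator of $J$, and let $\bar\chi$ be that of $\bar J$. On the boundary they are boundary-changing primaries of dimension $k/2$ \cite{ALbcc}, with
\begin{align}
\chi^\dagger(\tau)\chi(0)&=\tau^{-k}:\!e^{-\int_0^\tau J}\!:\;=\tau^{-k}\,[1-\tau J(0)+\cdots],\nonumber\\
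\bar\chi^\dagger(\tau)\bar\chi(0)&=\tau^{-k}:\!e^{-\int_0^\tau\bar J}\!:\;=\tau^{-k}\,[1-\tau\bar J(0)+\cdots].
\label{ope}
\end{align}
Each product rotates the boundary condition on the segment $(0,\tau)$. The symmetry operator $e^{2\pi iQ}$, placed along the boundary, is the exponential of $\int(J-\bar J)$, and it leaves $B$ invariant. So the two rotations in Eq.~(\ref{ope}) produce the same boundary condition $B'$.

It follows that $\chi$ and $\bar\chi$ are normalized states of one strip, with ends $B$ and $B'$. Both have energy $k/2$ under its Hamiltonian $H'$. Their overlap
\[
S=\langle\chi|\bar\chi\rangle
\]
fixes the one-point function of the bulk backscattering operator $\bar\chi^\dagger\chi$, whose modulus is $|S|(2x)^{-k}$.

Between states of equal energy the matrix elements of $J(u)$ do not depend on $u$. The diagonal ones are three-point coefficients, which can be read off by correlating Eq.~(\ref{ope}) with $J$:
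\begin{equation}
\langle\chi|J|\chi\rangle=k,\qquad \langle\bar\chi|J|\bar\chi\rangle=kr.
\label{three}
\end{equation}
Since $G>0$ means $r\ne1$, the two states are linearly independent. They span a two-dimensional space $E$, and $|S|<1$.

Now choose $a$ nearly constant over a length $2\pi$, with $\int a=1$ and $\int a^2=(1+\epsilon)/2\pi$. For any normalized state $\psi$ of energy $k/2$,
\begin{equation}
\langle\psi|H'[\pm a]|\psi\rangle=k\pm\langle\psi|J|\psi\rangle+k\epsilon/2.
\label{pm}
\end{equation}
Both operators are nonnegative and $\epsilon>0$ is arbitrary, so $-k\le J\le k$ as a quadratic form on $E$. By Eq.~(\ref{three}), $\chi$ is then an eigenvector of this form with eigenvalue $k$. The other eigenvalue $j\ge-k$ obeys $kr=|S|^2k+(1-|S|^2)j$, that is,
\begin{equation}
k-j=\frac{G}{1-|S|^2}\le2k.
\end{equation}

The twist $-a$ turns $B'$ back into $B$. Hence $H'[-a]$ is equivalent to the Hamiltonian with $B$ at both ends. On the two-dimensional space $E$ its expectation value is at most $k-j+k\epsilon/2$. By the min-max principle, it has a level besides the vacuum at or below this value. All the states and unitary maps used are built from currents orthogonal to $C$, so this level is neutral under $C$. Letting $\epsilon\to0$ proves Eq.~(\ref{bound}).

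Table II compares Eq.~(\ref{bound}) with known fixed points. Both inequalities can be saturated.

The derivation did not use the Abelian nature of the edges. If the electric charges $N_L$ and $N_R$ of two arbitrary bars have levels $k_L$ and $k_R$, the choice $Q=(k_RN_L-k_LN_R)/(k_L+k_R)$ shows that every conducting fixed point has
\begin{equation}
h\le\frac{2k_Lk_R}{k_L+k_R}.
\label{harm}
\end{equation}
When charge flows in one direction on each edge, $k_L=k_R=\nu$, and no conducting fixed point is stable for $\nu<1$. With counter-propagating modes, however, interactions can make $k_L$ and $k_R$ arbitrarily large. Equation (\ref{harm}) is then empty. It also says nothing about the neutral sector. We must use all four charges together.

\vspace{0.3cm}
\noindent{\it Lattice of transferred charges}---
Define
\begin{equation}
\Delta=\min\left\{\tfrac12\left(\|m_L\|^2+\|m_R\|^2\right):\ c_L\cdot m_L=-c_R\cdot m_R\ne0\right\}.
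\end{equation}
By Eq.~(\ref{norms}), $\Delta\ge1$. We show that every conducting fixed point satisfies
\begin{equation}
h\le\max\{h_*,\,1/\Delta\},\qquad h_*=(8/9)^{1/4}\simeq0.971.
\label{cond}
\end{equation}
Suppose that $h>h_*$.

Project $\mathbb Z^4$ orthogonally to $C$, in the metric (\ref{comm}). Equation (\ref{bound}) applies to every nonzero projected vector and gives $k\ge h/2$. The projection is therefore discrete, and so it is a lattice. Its dual is
\begin{equation}
M=\{\mu=(m_L,m_R)\in\mathbb Z^4:\ l\cdot\mu=0\ \mbox{for all }l\in C\},
\end{equation}
with norm $\|\mu\|^2=\|m_L\|^2+\|m_R\|^2$. This is the lattice of transfers that the conservation laws of $B$ allow. All its vectors are electrically neutral, so its rank is at most three. The contact conducts exactly when some $\mu\in M$ has $c_L\cdot m_L\ne0$.

Write $\min$ for the smallest nonzero squared length in a lattice and $\det$ for its Gram determinant. We have found that
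\begin{equation}
\min M^*\ge h/2.
\label{dual}
\end{equation}
Hermite's inequality states that $\min^2\le\frac43\det$ in rank two and $\min^3\le2\det$ in rank three \cite{CS}. Applied to $M^*$, it gives
\begin{equation}
\det M\le\frac{16}{3h^2}<5.7\quad(\mbox{rank two}),\qquad
\det M\le\frac{16}{h^3}\quad(\mbox{rank three}).
\label{hermite}
\end{equation}

Suppose that $M$ has rank three. Then $C$ is spanned by the primitive vector $(c_L,c_R)$, whose level is $k_L+k_R$, and so $\det M=D_LD_R(k_L+k_R)$. The contact conducts, and Eq.~(\ref{harm}) gives $k_L+k_R\ge2h$. Thus $\det M\ge18h$. This contradicts Eq.~(\ref{hermite}), since $h^4>8/9$.

Suppose that $M$ has rank two. Its Gram matrix is the sum $A_L+A_R$ of the Gram matrices of the left and right components. Neither term vanishes, because the neutral vectors of one bar have rank one. A term of rank two has determinant at least $D\ge3$. There are three cases.

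(a) Both terms have rank two. Minkowski's determinant inequality gives $\det M\ge(\sqrt3+\sqrt3)^2=12$, contrary to Eq.~(\ref{hermite}).

(b) One term, say $A_L$, has rank two and the other has rank one. Then $M$ has a basis $(n,0)$, $(m,m')$ with $m'\neq0$, and
\[
\det M=\det A_L+\|n\|^2\|m'\|^2\ge3+\|n\|^2.
\]
In rank two the dual lattice is a rotated and rescaled copy of the lattice, so
\[
\min M^*=\frac{\min M}{\det M}\le\frac{\|n\|^2}{3+\|n\|^2}.
\]
Equation (\ref{dual}) then requires $\|n\|^2\ge3h/(2-h)>2.8$. Hence $\det M>5.8$, again contrary to Eq.~(\ref{hermite}).

(c) Both terms have rank one. Then $M$ has finite index in the product of its two projections, so both projections are neutral. As $M$ contains all integer points of its span, it has the orthogonal basis $(n_L,0)$, $(0,n_R)$, where $n_L$ and $n_R$ are the primitive neutral vectors. The contact is insulating.

Only rank one is left for a conducting contact. There $M=\mathbb Z\mu$, and Eq.~(\ref{dual}) gives $2/h\ge\|\mu\|^2\ge2\Delta$. This proves Eq.~(\ref{cond}).

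\vspace{0.3cm}
\noindent{\it Stable fixed points}---
Now let $h=1$. We have shown that $M$ has an orthogonal basis of at most two vectors, and Eq.~(\ref{dual}) gives $\|\mu\|^2\le2$ for each of them. By Eq.~(\ref{norms}), such a vector is of one of two types. Either it is a neutral vector of one bar with $\|n\|^2=2$, or it is a pair with $\|m_L\|^2=\|m_R\|^2=1$. In both cases each component has $\|m\|^2=|m^TKm|$ and is chiral. The second type is a pair of decoupled free fermions.

Fix a basis vector $\mu$, and let $Q$ be the corresponding vector of the dual basis, so that $k=1/2$. Each component of $\mu$ is incoming on one of the two edges of its bar. The product of these incoming operators is a local current of dimension one and unit $Q$ charge, which identifies it as $e^{2i\theta}$. Together with its conjugate and $J$, it generates $SU(2)$ at level one. The operators $\chi_\pm=e^{\pm i\theta}$ form a doublet.

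Because $e^{2i\theta}$ is local, the twist $\alpha=2$ is trivial. Hence $\chi_+$, $\chi_-$ and $\bar\chi$ are all states of the strip with ends $B$ and $B'$. For the same reason, both $H'[a]$ and $H'[-a]$ are equivalent to the Hamiltonian with $B$ at both ends.

If the three states were linearly independent, their span would contain a state orthogonal to the ground states of both $H'[a]$ and $H'[-a]$. Both expectation values in Eq.~(\ref{pm}) would then be at least $h=1$. This is impossible, because their sum is $1+\epsilon/2$.

So $\bar\chi$ belongs to the doublet and is an $SU(2)$ rotation of $\chi_+$. By Eq.~(\ref{ope}), $\bar J$ is the same rotation of $J$. Undoing this rotation of the incoming modes makes $Q$ conserved. It does not affect $C$ or the other basis vector, which are orthogonal to $Q$. If there is a second basis vector, we repeat the step.

We arrive at a boundary condition with $J=\bar J$ for all four charges and a unique vacuum. These currents generate the full stress tensor, so it is the standard Dirichlet boundary condition of free bosons \cite{OCA}. This is the pinched-off contact, in which every mode returns to its own bar. Its only parameters are the values of the pinned phases. Its primaries are the operators $(m_L,m_R)$, of dimension $(\|m_L\|^2+\|m_R\|^2)/2$. By Eq.~(\ref{norms}) none of the electrically neutral ones is relevant. The rotations are charge-conserving symmetries of the bulk and do not change this spectrum.

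We have thus obtained the classification. {\it The stable fixed points are the pinched-off contact and its rotations by electrically neutral incoming currents of dimension one. A stable conducting fixed point exists if and only if $\Delta=1$, that is, if and only if both bars have a decoupled free fermion of the same charge.}

For $\Delta>1$, the rotations act within each bar. The leading operator that carries charge across the contact then has dimension $\Delta$. Lowest-order perturbation theory in this irrelevant operator \cite{KF} gives
\begin{equation}
G(T)\propto T^{2\Delta-2},
\label{law}
\end{equation}
unless its amplitude is tuned to zero.

\vspace{0.3cm}
\noindent{\it Hierarchy state with Zeeman splitting}---
Take identical bars with the first matrix in Eq.~(\ref{K}). Let $V$ have diagonal entries $v_\uparrow$, $v_\downarrow$ and off-diagonal entry $v_{int}$. In terms of the normalized charge and spin fields, $V$ is diagonalized by a boost \cite{KFP,MW} of rapidity $\eta/2$, where
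\begin{equation}
\tanh\eta=\frac{\sqrt3}{2}\,\frac{v_\uparrow-v_\downarrow}{v_\uparrow+v_\downarrow-v_{int}}.
\end{equation}
The parameter $p$ of Ref.~\cite{IN} is $\cosh\eta$. Every real $\eta$ is compatible with $V>0$, and $\eta=0$ without Zeeman splitting. The charge level is $k_L=k_R=\frac23\cosh\eta$, so Eq.~(\ref{harm}) by itself covers only $\cosh\eta<3/2$.

With $n=m_\uparrow+m_\downarrow$ and $\sigma=m_\uparrow-m_\downarrow$, we have $m^TKm=(3n^2-\sigma^2)/2$ and
\begin{equation}
\|m\|^2=\tfrac14\left[e^{\eta}(\sigma+\sqrt3n)^2+e^{-\eta}(\sigma-\sqrt3n)^2\right]
=|m^TKm|\cosh(\eta-\eta_m),
\end{equation}
where $e^{\eta_m}=|\sigma-\sqrt3n|/|\sigma+\sqrt3n|$. The vectors with $|m^TKm|=1$ solve $\sigma^2-3n^2=-2$, since the opposite sign is impossible modulo 3. The solutions of this Pell equation are
\[
\sigma+\sqrt3n=\pm(1+\sqrt3)(2+\sqrt3)^j,\qquad j\in\mathbb Z.
\]
They carry charges $|n|=1,3,11,\dots$, and $\eta_m=-(2j+1)\eta_0$ with $\cosh\eta_0=2$.

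Let $\delta\in[0,\eta_0]$ be the distance from $\eta$ to the nearest odd multiple of $\eta_0$. The shortest of these vectors has $\|m\|^2=\cosh\delta\le2$, and all vectors with $|m^TKm|\neq1$ have $\|m\|^2\ge2$. Therefore
\begin{equation}
\Delta=\cosh\delta,\qquad G(T)\propto T^{2\cosh\delta-2}\quad(\delta>0).
\label{main}
\end{equation}

Equation (\ref{main}) holds with or without spin-flip tunneling. If the contact conserves $S_z$, then $S_z$ belongs to $C$, and the relevant operators found above respect it. The leading transfer $(m,-m)$ also conserves $S_z$.

For $|\eta|\le2\eta_0$, Eq.~(\ref{main}) is the ET exponent of Ref.~\cite{IN}, and it gives $T^2$ at $\eta=0$. The different DIGA exponents found there with spin flips, including $T^3$ at $\eta=0$, belong to no stable fixed point. For $|\eta|>2\eta_0$ the ET formula also fails, because the transfer of three or more electrons becomes the leading process. The exponent is periodic in $\eta$ and never exceeds 2.

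A conducting fixed point is stable only at $\delta=0$, where the free fermion can have any transmission. In particular, for $\delta>0$ no fixed point of this edge theory, Gaussian or not, gives a stable plateau at $e^2/2h$. Such a plateau must be a crossover, or must involve physics beyond the model, such as incoherent equilibration \cite{Spanslatt}.

\vspace{0.3cm}
\noindent{\it Two Laughlin liquids}---
For the second matrix in Eq.~(\ref{K}) the modes co-propagate, so $\Gamma=K$ for every $V$. Then $\|m\|^2=3(m_\uparrow^2+m_\downarrow^2)$, and no marginal rotation exists. The pinched-off contact is the only stable fixed point, $\Delta=3$, and $G(T)\propto T^4$. This holds for any Zeeman splitting and any spin-flip tunneling. It excludes both powers, $T^7$ and $T^{4/3}$, obtained with spin flips in Ref.~\cite{IN}.

\vspace{0.3cm}
\noindent{\it Disordered edges}---
Random spin-flip scattering can drive the hierarchy edge to the fixed point of Kane, Fisher and Polchinski \cite{KFP}. There a position-dependent $SU(2)$ rotation removes the disorder and leaves the clean theory with $\eta=0$. Our results then apply to each sample. Every conducting fixed point has $h\le2/3$ by Eq.~(\ref{harm}), and $G(T)\propto T^2$.

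This is true for singlet and polarized bars alike, since they have the same $K$. The limiting exponent can distinguish the two only through a difference in $\delta$.

\vspace{0.3cm}
In conclusion, we have classified the stable fixed points of a PC between two-mode edges without assuming that they are Gaussian or close to a known limit. At $\nu=2/3$ this fixes the low-temperature exponent for all tunneling amplitudes and all Zeeman splittings. The classification concerns contacts that are not fine tuned. A further symmetry, or tuning to a resonance, can remove the relevant operator in Eq.~(\ref{bound}). We have not computed the crossover at intermediate temperatures. For edges with more modes, or with different $V$ on the two edges of a bar, Eq.~(\ref{bound}) still holds but the classification remains open.

\begin{thebibliography}{99}
\bibitem{Wen} X.-G. Wen, Phys. Rev. B {\bf 41}, 12838 (1990).
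\bibitem{KF} C. L. Kane and M. P. A. Fisher, Phys. Rev. B {\bf 46}, 15233 (1992).
\bibitem{FLS} P. Fendley, A. W. W. Ludwig, and H. Saleur, Phys. Rev. B {\bf 52}, 8934 (1995).
\bibitem{YK} H. Yi and C. L. Kane, Phys. Rev. B {\bf 57}, R5579 (1998).
\bibitem{AOS} I. Affleck, M. Oshikawa, and H. Saleur, Nucl. Phys. B {\bf 594}, 535 (2001).
\bibitem{IN} K. Imura and N. Nagaosa, arXiv:cond-mat/9710342.
\bibitem{LSS} F. Lesage, H. Saleur, and P. Simonetti, arXiv:cond-mat/9703220.
\bibitem{PLG} V. Ponomarenko and Y. Lyanda-Geller, arXiv:2311.05142.
\bibitem{Nakamura} J. Nakamura, S. Liang, G. C. Gardner, and M. J. Manfra, Phys. Rev. Lett. {\bf 130}, 076205 (2023).
\bibitem{GR} M. R. Gaberdiel and A. Recknagel, arXiv:hep-th/0108238.
\bibitem{CMW} S. Collier, D. Maz\'a\v{c}, and Y. Wang, arXiv:2112.00750.
\bibitem{Furuta} Y. Furuta, W. Harada, Y. Kusuki, and Y. Tang, arXiv:2611.08582.
\bibitem{MR} M. Meineri and B. Radhakrishnan, {\it The bootstrap of points and lines}, arXiv:2506.17382.
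\bibitem{Cardy} J. L. Cardy, Nucl. Phys. B {\bf 324}, 581 (1989).
\bibitem{Haldane} F. D. M. Haldane, Phys. Rev. Lett. {\bf 74}, 2090 (1995).
\bibitem{Rahmani} A. Rahmani {\it et al.}, arXiv:1108.4418.
\bibitem{LSM} E. Lieb, T. Schultz, and D. Mattis, Ann. Phys. (N.Y.) {\bf 16}, 407 (1961).
\bibitem{YOA} M. Yamanaka, M. Oshikawa, and I. Affleck, Phys. Rev. Lett. {\bf 79}, 1110 (1997).
\bibitem{ALbcc} I. Affleck and A. W. W. Ludwig, J. Phys. A {\bf 27}, 5375 (1994).
\bibitem{CS} J. H. Conway and N. J. A. Sloane, {\it Sphere Packings, Lattices and Groups} (Springer, New York, 1999), Chap.~1.
\bibitem{OCA} M. Oshikawa, C. Chamon, and I. Affleck, J. Stat. Mech. (2006) P02008.
\bibitem{KFP} C. L. Kane, M. P. A. Fisher, and J. Polchinski, Phys. Rev. Lett. {\bf 72}, 4129 (1994).
\bibitem{MW} J. E. Moore and X.-G. Wen, Phys. Rev. B {\bf 57}, 10138 (1998).
\bibitem{Spanslatt} C. Sp{\aa}nsl\"att, J. Park, Y. Gefen, and A. D. Mirlin, arXiv:1911.11821.
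\bibitem{ALS} I. Affleck and A. W. W. Ludwig, Phys. Rev. B {\bf 48}, 7297 (1993).
\end{thebibliography}

\begin{center}
\begin{tabular}{llccc}\hline\hline
State & Spin flips at the PC & DIGA \cite{IN} & ET \cite{IN} & Stable fixed point\\ \hline
Hierarchy, $\eta=0$ & absent & $2$ & $2$ & $2$\\
 & present & $3$ & $2$ & $2$\\ \hline
Hierarchy, $\eta\ne0$ & absent & $b$ & $b$ & $2\cosh\delta-2$\\
 & present & $b+1/\cosh\eta$ & $b$ & $2\cosh\delta-2$\\ \hline
Two Laughlin liquids & absent & $4$ & $4$ & $4$\\
 & present & $7$ & $4/3$ & $4$\\ \hline\hline
\end{tabular}
\end{center}

\noindent Table I. Exponent of $T$ in the low-temperature conductance. Here $b=2\cosh(|\eta|-\eta_0)-2$, which equals $2\cosh\delta-2$ only for $|\eta|\le2\eta_0$.

\begin{center}
\begin{tabular}{lccccc}\hline\hline
Fixed point & $G$ & $|S|$ & $h$ & $G/(1-|S|^2)$ & $2k$\\ \hline
Open contact, $\eta=0$ & $2/3$ & $0$ & $2/3$ & $2/3$ & $2/3$\\
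Half-integer plateau, $\eta=0$ & $1/2$ & $0$ & $1/2$ & $1/2$ & $2/3$\\
Three-channel Kondo & $(5-\sqrt5)/6$ & $(3-\sqrt5)/2$ & $2/5$ & $(1+\sqrt5)/6$ & $2/3$\\
Free fermion, transmission ${\cal T}$ & ${\cal T}$ & $\sqrt{1-{\cal T}}$ & $1$ & $1$ & $1$\\ \hline\hline
\end{tabular}
\end{center}

\noindent Table II. Checks of Eq.~(\ref{bound}). The third row is not Gaussian. There $Q$ is the number of spin-up electrons in one channel, projected orthogonally to the conserved charges. Its conductance is taken from Ref.~\cite{YK}, and $S$ and $h$ from Ref.~\cite{ALS}.

\end{document}
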